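\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\title[Oriented Zoll families in infinitely many homotopy types]
{Oriented Zoll families of minimal hypersurfaces in infinitely many
simply connected $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented Zoll family is a family of closed immersed minimal hypersurfaces with exactly one member tangent to each oriented hyperplane. Every compact rank one symmetric space has one. We prove that closed simply connected $7$-manifolds of infinitely many homotopy types carry such families, for metrics which may be chosen either Einstein or of nonnegative sectional curvature. Thus no finite list of cohomology rings can play the role that the rank one spaces play in the Bott--Samelson Theorem.

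We also show that one restriction from the theory of geodesics survives. A manifold with an oriented Zoll family is closed and has finite fundamental group, and it is simply connected if some member is embedded.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric is \textit{Zoll} when its geodesics are simple closed curves of a common length. The models are the compact rank one symmetric spaces (CROSSes), and the topology of any other example is close to that of a model. By the Bott--Samelson Theorem, a simply connected Zoll manifold has the integral cohomology ring of a CROSS. This remains true if the geodesics are allowed to have self-intersections; see Chapter 7 of \cite{Bes}.

L.~Ambrozio, F.~Marques and A.~Neves \cite{AMN} replaced geodesics by closed minimal hypersurfaces, asking for exactly one member of the family tangent to each unoriented hyperplane. Many metrics on $\S^n$ and $\RP^n$ have this property \cite{AMN,AG}. G.~Martins \cite{Mar} proved that no other manifold occurs when the members are embedded. C.~Lange \cite{Lan} removed the embeddedness assumption in even dimensions. In odd dimensions he gave immersed examples, all of them on quotients of spheres.

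D.~Guajardo \cite{Gua} considered \textit{oriented Zoll families of minimal hypersurfaces}, which have one member tangent to each \textit{oriented} hyperplane. Every CROSS has such a family, made of geodesic spheres of a suitable radius. As the model spaces are now the same as for geodesics, one is led to the following question.

\begin{question}\label{question}
Is there a Bott--Samelson Theorem for oriented Zoll families of minimal hypersurfaces? At least, do the simply connected examples of a given dimension have only finitely many cohomology rings?
\end{question}

Any restriction must come from minimality, since small geodesic spheres have the required tangency property in every closed manifold \cite{Mar}.

We show that the answer is negative even in its weaker form, and even for homogeneous Einstein metrics. For coprime positive integers $k,l$, let
$$M_{k,l}=(\S^5\times\S^3)/\S^1,\qquad e^{is}\cdot(z,w)=(e^{iks}z,e^{ils}w).$$
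This is a simply connected circle bundle over $\CP^2\times\CP^1$, and $H^4(M_{k,l};\Z)=\Z/l^2\Z$. The product of the unit spheres induces on it a metric of nonnegative sectional curvature, which we call the \textit{quotient metric}. It also has a homogeneous Einstein metric; see M.~Wang and W.~Ziller \cite{WZ}.

\begin{thm}\label{Thm A}
There is $\varepsilon>0$ with the following property. If $k<\varepsilon l$, then both the quotient metric and a homogeneous Einstein metric of $M_{k,l}$ admit an oriented Zoll family of minimal hypersurfaces. The members are mutually congruent immersed $6$-spheres, parametrized by $M_{k,l}$.
\end{thm}

\begin{cor}\label{Cor A}
Closed simply connected Einstein $7$-manifolds with an oriented Zoll family of minimal hypersurfaces realize infinitely many integral cohomology rings, and hence infinitely many homotopy types.
\end{cor}

In contrast, minimality does restrict the fundamental group. The next result is a Frankel-type theorem (compare \cite{Fra}) in which the family takes the place of a curvature assumption.

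\begin{thm}\label{Thm B}
Let $(M^n,g)$, $n\geq3$, be connected and oriented, with an oriented Zoll family of minimal hypersurfaces. Then any two members intersect, $M$ is closed, and $\pi_1(M)$ is finite. If some member is embedded, then $M$ is simply connected.
\end{thm}

The idea behind Theorem \ref{Thm A} is that, as $k/l\to0$, the manifolds $M_{k,l}$ collapse, while their local geometry converges to that of the Einstein product $\S^5\times\S^2(\frac12)$. An immersed minimal sphere only needs a locally isometric chart, so it may survive this change of topology. We construct in the product a minimal sphere with a strictly convex profile curve. Convexity is what makes its translates a Zoll family. We do not know whether this sphere is nondegenerate modulo isometries. Instead, we select it at a sign change of a shooting function, and show that this suffices for it to persist.

Several of our tools are classical. The reduction to a profile curve is due to W.-Y.~Hsiang and H.~B.~Lawson \cite{HL}. It was used to construct minimal hyperspheres in compact symmetric spaces, in particular of rank two, in \cite{HH,HHT}. Oscillation around an unstable minimal cone is the mechanism of \cite{Hsi}. Our criterion for the Zoll property is a version of the condition that the left invariant Gauss map be a diffeomorphism, which is central to the study of constant mean curvature spheres in homogeneous $3$-manifolds \cite{DM,MMPR}. The new points are the convexity of the profile curve and the transfer of the family to the collapsing manifolds.

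The spheres of Theorem \ref{Thm A} have self-intersections when $l$ is large (Remark \ref{rem immersed}). We do not know whether infinitely many homotopy types of one dimension occur with embedded members.

\medskip

Section \ref{sec prelim} contains the definitions and the criterion for homogeneous spaces. The sphere in the product is constructed in Section \ref{sec product}. Theorem \ref{Thm A} is proved in Section \ref{sec bundle}, and Theorem \ref{Thm B} in Section \ref{sec pi1}. Two lemmas on ordinary differential equations are left to the Appendix.

\section{Preliminaries and notations}\label{sec prelim}

Let $(M^n,g)$ be connected and oriented, with $n\geq3$. We identify the Grassmannian of oriented hyperplanes with the unit tangent bundle $SM$. A \textit{hypersurface} is an immersion $f:\Sigma^{n-1}\to M$ of a closed connected manifold, together with a unit normal field $N$. Its \textit{lift} is the map $N:\Sigma\to SM$.

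\begin{defn}
An \textit{oriented Zoll family of minimal hypersurfaces} is a family $\{\Sigma_\sigma\}_{\sigma\in P}$ of minimal hypersurfaces whose lifts are embeddings onto the fibers of a smooth fiber bundle $SM\to P$.
\end{defn}

Such a family satisfies Definition 2.1 of \cite{Gua}, and it is an oriented transitive family in the sense of \cite{Mar}.

Split $T(SM)$ into horizontal and vertical parts. The tangent vectors to the lift are the pairs $(v,\nabla_vN)$, $v\in T\Sigma$. Under a variation of $f$ with normal speed $\varphi$, the velocity of the lift is, modulo these vectors, $(\varphi N,-\nabla^\Sigma\varphi)$. Therefore
\begin{equation}\label{eq jets}
T_{N(p)}SM\big/dN(T_p\Sigma)\cong\R\oplus T_p^*\Sigma,
\end{equation}
where the velocity of the lift corresponds to the $1$-jet $(\varphi(p),d\varphi_p)$.

We say that a vector space of vector fields is \textit{ample along $f$} if, at each $p\in\Sigma$, the $1$-jets of the normal components $\inner{X}{N}$ of its elements fill $\R\oplus T_p^*\Sigma$. This condition is open under $C^2$-small changes of $f$ and $C^1$-small changes of the metric and of the fields.

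\begin{lem}\label{lem criterion}
Let a compact Lie group $G$ act transitively by isometries on a simply connected manifold $M$, with isotropy group $G_o$. Suppose that $G_o$ acts on $\Sigma$, and that $f:\Sigma\to M$ is a minimal hypersurface with $f$ and $N$ equivariant. If the Killing fields induced by $G$ are ample along $f$, then the translates $\{A\circ f\}_{AG_o\in G/G_o}$ form an oriented Zoll family.
\end{lem}

\begin{proof}
Consider the $G$-equivariant map
$$G\times_{G_o}\Sigma\to SM,\qquad[A,p]\mapsto dA(N(p)).$$
By \eqref{eq jets} it is a submersion. Both manifolds are closed, connected and of dimension $2n-1$, so it is a covering. Since $n\geq 3$, $SM$ is simply connected, and the map is a diffeomorphism. It sends the fibers of $G\times_{G_o}\Sigma\to G/G_o$ to the lifts of the translates.
\end{proof}

\section{The product case}\label{sec product}

In this section we construct a minimal sphere in $M_0=\S^5\times\S^2(\frac12)$, where the factors have radii $1$ and $\frac12$.

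\medskip

Fix $o\in M_0$. In polar coordinates $(x,\omega)$ and $(y,\omega')$ on the two factors, with $\omega\in\S^4$ and $\omega'\in\S^1$, the metric is
$$dx^2+\sin^2x\,g_{\S^4}+dy^2+\tfrac14\sin^22y\,g_{\S^1}.$$
The orbit space of the isotropy group $O(5)\times O(2)$ is the closure of the flat rectangle $Q=(0,\pi)\times(0,\frac\pi2)$. The volume of the orbits is proportional to
$$W=\sin^4x\,\sin2y.$$
A curve in $Q$ with unit tangent $(-\sin\theta,\cos\theta)$ and normal $N=(\cos\theta,\sin\theta)$ generates an invariant hypersurface with mean curvature $\theta'+\partial_N\log W$. Hence the minimal hypersurface equation is
\begin{equation}\label{eq ODE}
\begin{gathered}
x'=-\sin\theta,\qquad y'=\cos\theta,\\
\theta'=\kappa:=-4\cot x\cos\theta-2\cot2y\sin\theta.
\end{gathered}
\end{equation}

The diagonals of $Q$ are the zero sets of
$$\xi=x+2y-\pi\qquad\text{and}\qquad\zeta=x-2y.$$
Differentiating $\kappa$ along a solution gives
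\begin{equation}\label{eq Wk}
(W\kappa)'=4W\sin\theta\cos\theta\Big(\frac1{\sin^22y}-\frac1{\sin^2x}\Big).
\end{equation}
Since $\sin^2x-\sin^22y=-\sin\xi\sin\zeta$, the last factor has the sign of $-\xi\zeta$. We also have $\xi'=2\cos\theta-\sin\theta$, and
\begin{equation}\label{eq xi}
\kappa=-2\xi'\cot x+\frac{2\sin\theta\sin\xi}{\sin x\sin2y},
\qquad\xi''=-(\cos\theta+2\sin\theta)\kappa.
\end{equation}
In particular, the diagonal $\xi=0$, with $\tan\theta=2$, is a solution. So are the lines $x=\frac\pi2$ and $y=\frac\pi4$.

By Lemma \ref{lem boundary} of the Appendix, for $a\in(0,\pi)$ there is a unique solution $\Gamma_a$ starting at $(x,y,\theta)=(a,0,0)$. For $b\in(0,\frac\pi2)$ there is a unique solution $\Gamma^b$ ending at $(0,b,\frac\pi2)$. They depend analytically on $a$ and $b$, and the hypersurfaces they generate are smooth over these endpoints. Their curvatures at the endpoints are, respectively,
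\begin{equation}\label{eq end curvature}
-2\cot a\qquad\text{and}\qquad-\tfrac25\cot2b.
\end{equation}

A \textit{convex arc} is a solution of \eqref{eq ODE} in $Q$ along which $0<\theta<\frac\pi2$ and $\kappa>0$, continued forward for as long as these conditions hold. For $a\in(\frac\pi2,\pi)$, the solution $\Gamma_a$ begins with a convex arc.

\begin{lem}\label{lem trichotomy}
A convex arc ends in exactly one of the following ways.
\begin{itemize}
\item[$i)$] It \emph{turns}: it reaches a point of $Q$ where $\theta=\frac\pi2$ and $\kappa>0$.
\item[$ii)$] It \emph{inflects}: it reaches a point of $Q$ where $\theta<\frac\pi2$ and $\kappa=0$, and $\kappa$ is negative immediately afterwards.
\item[$iii)$] It \emph{closes}: it is a final segment of $\Gamma^b$ for some $b\in(\frac\pi4,\frac\pi2)$.
\end{itemize}
Turning and inflecting are open conditions on the initial data. For the arcs of $\Gamma_a$, they are open conditions on $a\in(\frac\pi2,\pi)$.
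\end{lem}

\begin{proof}
The functions $x,y,\theta$ are monotone. So the arc has finite length and a limit $(x_1,y_1,\theta_1)$, with $\theta_1>0$, and $\kappa$ is integrable.

Suppose first that $(x_1,y_1)\in Q$ and that the arc does not turn. Then $\kappa=0$ at the endpoint. If $\theta_1=\frac\pi2$, this forces $y_1=\frac\pi4$, and the solution is the line $y=\frac\pi4$, which is absurd. Thus $\theta_1<\frac\pi2$. If the endpoint is not on a diagonal, then $\kappa$ has a simple zero by \eqref{eq Wk}, and the arc inflects.

On $\zeta=0$ we have $\kappa=-2\cot x\,(2\cos\theta+\sin\theta)$. On $\xi=0$ we have $\kappa=-2\xi'\cot x$, and $\xi'\neq0$ there because the solution is not the diagonal itself. So an endpoint on a diagonal must be the center of $Q$. Let the solution pass through the center at $s=0$. The system is invariant under
$$(x,y,\theta)(s)\mapsto(\pi-x,\tfrac\pi2-y,\theta)(-s),$$
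so $\kappa$ is odd by uniqueness. Again the arc inflects.

Suppose now that $(x_1,y_1)\in\partial Q$, and let $r$ be the arc length measured back from the endpoint. If $y_1=\frac\pi2$ and $x_1>0$, then $\kappa\geq c/r-C$ with $c>0$, which is not integrable. If $(x_1,y_1)=(0,\frac\pi2)$, then
$$\frac xr\to\sin\theta_1,\qquad\frac{\pi/2-y}r\to\cos\theta_1,\qquad r\kappa\to\tan\theta_1-4\cot\theta_1,$$
where the last limit is $+\infty$ if $\theta_1=\frac\pi2$. Integrability gives $\tan\theta_1=2$. Then $x$ and $\pi-2y$ are both asymptotic to $2r/\sqrt5$, and \eqref{eq xi} becomes
$$r^2\xi_{rr}+(5+o(1))\,r\xi_r+(5+o(1))\,\xi=0\qquad\text{as }r\to0.$$
By Lemma \ref{lem oscillation}, $\xi$ has infinitely many zeros. This is impossible, since $\xi$ is strictly concave by \eqref{eq xi}.

There remains the case $x_1=0$, $y_1<\frac\pi2$. Near the endpoint, $\kappa>0$ gives
$$0<4\cot x\cos\theta<-2\cot2y\sin\theta.$$
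Hence $y_1>\frac\pi4$ and $\cos\theta\to0$, so the arc closes.

Finally, openness follows from continuous dependence. In case $i)$, $\theta$ crosses $\frac\pi2$ while $\kappa$ is still positive. In case $ii)$, $\kappa$ takes a negative value while $\theta$ is still less than $\frac\pi2$. Both properties persist.
\end{proof}

\begin{lem}\label{lem extremes}
The convex arc of $\Gamma_a$ turns if $a>\frac\pi2$ is close to $\frac\pi2$, and it inflects if $a$ is close to $\pi$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. Since $\Gamma_{\pi/2}$ is a vertical line, for $a$ close to $\frac\pi2$ we have $|x-\frac\pi2|<\delta$ and $|\theta|<\frac\pi4$ along $\Gamma_a$ until $y=\frac\pi2-\delta$. We claim that the convex arc does not end in this portion.

On the part of the convex arc in this portion, $\xi'>0$ and $\zeta'<0$. Initially $\xi<0<\zeta$. While $\xi\leq0\leq\zeta$, the function $W\kappa$ is nondecreasing, so $\kappa$ stays positive. As $y\leq\frac\pi4$ in this triangle, \eqref{eq ODE} then forces $x>\frac\pi2$. So the arc leaves the triangle through $\xi=0$ with $\zeta>0$, and afterwards $\xi>0$. While $\xi>0$ and $\zeta\geq0$ we have $x>\frac\pi2$, and both terms of $\kappa$ in \eqref{eq xi} are positive. When $\zeta<0<\xi$, the function $W\kappa$ increases again. This proves the claim.

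The rest of the arc lies in $y\geq\frac\pi2-\delta$. As long as $x\geq\frac\pi4$ we still have $\zeta<0<\xi$, so it cannot inflect. If it does not turn, it must therefore reach $x=\frac\pi4$. On its way to $x=\frac{3\pi}8$ it moves at least $\frac\pi8-\delta$ horizontally and at most $\delta$ vertically. By monotonicity, $\theta\geq\frac\pi4$ from then on. On the segment $\frac\pi4\leq x\leq\frac{3\pi}8$ we get $\kappa\geq\sqrt2\cot2\delta-4$. For small $\delta$ this contradicts $\int\kappa\leq\frac\pi2$.

For the second assertion, put $d=\pi-a$, $X=(\pi-x)/d$, $Y=y/d$, and rescale the arc length in the same way. By Lemma \ref{lem boundary}, as $d\to0$ the curves $\Gamma_a$ converge on compact intervals to the solution of
$$X'=\sin\theta,\qquad Y'=\cos\theta,\qquad\theta'=\kappa_0:=\frac{4\cos\theta}X-\frac{\sin\theta}Y$$
starting at $(1,0,0)$, for which $\kappa_0(0)=2$. It suffices to show that $\kappa_0$ takes a negative value before $\theta$ leaves $(0,\frac\pi2)$.

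Suppose not. Since $\kappa_0<0$ where $\theta=\frac\pi2$, the solution then exists for all $s>0$, and $\theta$ is nondecreasing with a limit $\theta_1\in(0,\frac\pi2]$. As before, $s\kappa_0\to4\cot\theta_1-\tan\theta_1$, so $\tan\theta_1=2$. The function $\xi_0=2Y-X$ satisfies
$$\kappa_0=\frac{2\xi_0'}X+\frac{\xi_0\sin\theta}{XY},\qquad\xi_0''=-(\cos\theta+2\sin\theta)\kappa_0\leq0.$$
Since $X\sim2s/\sqrt5$ and $Y\sim s/\sqrt5$, we obtain
$$s^2\xi_0''+(5+o(1))\,s\xi_0'+(5+o(1))\,\xi_0=0\qquad\text{as }s\to\infty.$$
By Lemma \ref{lem oscillation}, the concave function $\xi_0$ has arbitrarily large zeros, so it vanishes on a half-line. By uniqueness the solution is the line $X=2Y$, contrary to its initial condition.
\end{proof}

By the last two lemmas, the set $\mathcal C$ of those $a\in(\frac\pi2,\pi)$ whose arc closes is compact and nonempty. We now describe $\mathcal C$ locally by an equation.

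Let $a_0\in\mathcal C$, and suppose that its arc ends at $(0,b_0)$. For $b$ in a small open interval $I$ around $b_0$, and on a fixed interval $0\leq x\leq x_1$, the curves $\Gamma^b$ are graphs $y=y(x,b)$ with $\kappa>0$ and $\partial y/\partial b>0$. Choose $x_0\in(0,x_1)$ so small that the values $(y_0,\theta_0)$ of $\Gamma^{b_0}$ at $x=x_0$ satisfy
$$[y_0,\,y_0+x_0\cot\theta_0]\subseteq I.$$
The values $(y,\theta)$ of the curves $\Gamma^b$, $b\in I$, at $x=x_0$ form an analytic graph $\theta=\Theta(y)$. If a convex arc through $(x_0,y,\theta)$ closes, then by convexity it does so at a height in $[y,y+x_0\cot\theta]$. Consequently, for $(y,\theta)$ near $(y_0,\theta_0)$, this arc closes if and only if $\theta=\Theta(y)$. For $a$ near $a_0$, define the \textit{shooting function}
\begin{equation}\label{eq m}
m(a)=\theta-\Theta(y),\qquad\text{evaluated on $\Gamma_a$ at }x=x_0.
\end{equation}
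It is analytic, and its zero set is $\mathcal C$ near $a_0$.

\begin{lem}\label{lem sign}
There is $a_0\in\mathcal C$ which is an isolated zero of $m$ and at which $m$ changes sign.
\end{lem}

\begin{proof}
By analyticity, the set of accumulation points of $\mathcal C$ is open and closed in $(\frac\pi2,\pi)$. It is not the whole interval, so $\mathcal C$ is finite. On each complementary interval, either all arcs turn or all arcs inflect. By Lemma \ref{lem extremes}, the behavior is different on the two sides of some $a_0\in\mathcal C$.

The graph of $\Theta$ divides a suitable neighborhood of $(y_0,\theta_0)$ into two connected sets, and by Lemma \ref{lem trichotomy} the behavior is constant on each. Thus it is determined by the sign of $m$, which must therefore change at $a_0$.
\end{proof}

We fix this $a_0$ from now on. Let $\Gamma:[0,\ell]\to\overline Q$ be its arc, endpoints included, and let $\Sigma\subseteq M_0$ be the closed embedded minimal hypersurface that it generates. Note that $\Sigma$ lies in the region $y<\frac\pi2$.

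\begin{lem}\label{lem ample}
$\Sigma$ is diffeomorphic to $\S^6$, and the Killing fields of $U(3)\times SO(3)$ are ample along it.
\end{lem}

\begin{proof}
By \eqref{eq end curvature}, $\theta'>0$ on the closed interval $[0,\ell]$. Hence
$$\Phi:\Sigma\to\S^6\subseteq\R^5\oplus\R^2,\qquad\Phi=(\cos\theta\,\omega,\ \sin\theta\,\omega'),$$
is a diffeomorphism. Indeed, it is bijective, and it is clearly a local diffeomorphism away from the endpoints. Near $y=0$, we use $(\omega,y\omega')$ as coordinates on $\Sigma$, and $\sin\theta/y$ is a smooth, positive and even function of $y$. The other endpoint is analogous.

The infinitesimal transvection of $M_0$ with value $e\in T_oM_0=\R^5\oplus\R^2$ at $o$ has normal component $\inner e\Phi$. This is because, in each factor, the radial component of a Killing field is constant along radial geodesics. Linear functions realize all $1$-jets on $\S^6$, so these fields are ample along $\Sigma$. Finally, $\mathfrak{so}(6)=\mathfrak u(3)+\mathfrak{so}(5)$, and the fields of $\mathfrak{so}(5)$ are tangent to $\Sigma$. So $\mathfrak u(3)\oplus\mathfrak{so}(3)$ produces all these normal components.
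\end{proof}

\section{The circle bundle case}\label{sec bundle}

In this section we prove Theorem \ref{Thm A}. The first step is to write all the relevant metrics in a single chart.

\medskip

On $\S^5\times\S^3\subseteq\C^3\times\C^2$, consider the Hopf fields $R_1=(iz,0)$ and $R_2=(0,iw)$, with dual $1$-forms $\eta_1,\eta_2$. The tensors $\overline g_1=g_{\S^5}-\eta_1^2$ and $\overline g_2=g_{\S^3}-\eta_2^2$ are the pullbacks of the Fubini--Study metrics of $\CP^2$ and of $\CP^1=\S^2(\frac12)$. For $\tau=(t,\alpha_1,\alpha_2,\alpha_3)\in\R\times\R_{>0}^3$, set
$$g_\tau=\alpha_1\overline g_1+\alpha_2\overline g_2+\alpha_3(\eta_1-t\eta_2)^2.$$
This tensor is invariant under $G=U(3)\times U(2)$ and under $(z,w)\mapsto(\overline z,\overline w)$. Its kernel is spanned by $tR_1+R_2$. For $t=k/l$, it therefore descends to a $G$-homogeneous metric on $M_{k,l}$.

The submanifold
$$\mathcal U=\{(z,w):w_1\in\R_{>0}\}$$
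is transverse to $tR_1+R_2$ for every real $t$. So $g_\tau$ restricts to a Riemannian metric on $\mathcal U$, depending smoothly on $\tau$. For $t=k/l$, the projection $\Pi:(\mathcal U,g_\tau)\to(M_{k,l},g_\tau)$ is a local isometry. For $\tau_0=(0,1,1,1)$, the manifold $(\mathcal U,g_{\tau_0})$ is the region $y<\frac\pi2$ of $M_0$, with $o=((1,0,0),(1,0))$. We may thus regard $\Sigma$ as a hypersurface of $\mathcal U$.

A field $X$ on $\S^5\times\S^3$ induced by $G$ determines the field
\begin{equation}\label{eq Killing}
X_t=X-d(\arg w_1)(X)\,(tR_1+R_2),
\end{equation}
which is tangent to $\mathcal U$ and smooth in $t$. For $t=k/l$ it is $\Pi$-related to the Killing field that $X$ induces on $M_{k,l}$. For $t=0$ we obtain the fields of Lemma \ref{lem ample}.

Let $K_0=U(2)\times U(1)$ act on the coordinates $(z_2,z_3)$ and $w_2$, and let $K$ be generated by $K_0$ and complex conjugation. The group $K$ acts on $\mathcal U$ by isometries of every $g_\tau$. It is a subgroup of $O(5)\times O(2)$, so it preserves $\Sigma$ and its normal.

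Let $L=-\Delta_\Sigma-V$ be the Jacobi operator of $\Sigma\subseteq M_0$. The potential $V$ depends only on the arc length $s$ of $\Gamma$.

\begin{lem}\label{lem kernel}
The space of $K$-invariant solutions of $Lv=0$ has dimension at most one. A nonzero element depends only on $s$ and does not vanish at $s=0$.
\end{lem}

\begin{proof}
A $K$-invariant solution $v$ is independent of $\omega'$. For a spherical harmonic $Y$ of degree $j$ on $\S^4$, the function $h(s)=\int_{\S^4}v(s,\omega)Y(\omega)\,d\omega$ is smooth on $[0,\ell]$ and satisfies
\begin{equation}\label{eq mode}
\frac1W(Wh')'-\frac{j(j+3)}{\sin^2x}h+Vh=0.
\end{equation}
For $j=1$ we have $h=0$, since $K$ fixes no nonzero vector of $\R^5$.

Let $j\geq2$. The functions $\cos\theta\,\inner e\omega$ are Jacobi fields, so $c=\cos\theta$ solves \eqref{eq mode} with $j=1$. It is positive on $[0,\ell)$ and has a simple zero at $\ell$. The function $h$ also vanishes at $\ell$, where $v$ is independent of $\omega$. Thus $q=h/c$ is smooth on $[0,\ell]$, and
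$$(Wc^2q')'=\frac{j(j+3)-4}{\sin^2x}Wc^2q.$$
Multiply by $q$ and integrate by parts. As $W$ vanishes at both ends, we get $q=0$.

Hence $v=v(s)$ and $Wv'=-\int_0^sWVv$. If $v(0)=0$, this gives $\max_{[0,s]}|v|\leq Cs^2\max_{[0,s]}|v|$ for small $s$. Then $v$ vanishes near $0$, and therefore everywhere. So $v\mapsto v(0)$ is injective.
\end{proof}

For a small function $u$ on $\Sigma$, let $f_u(p)=\exp_p(u(p)N(p))$, where the exponential map and the normal are those of $g_{\tau_0}$.

\begin{lem}\label{lem persistence}
Given $\delta>0$, for every $\tau$ close enough to $\tau_0$ there is a smooth $K$-invariant function $u$, with $\|u\|_{C^2}<\delta$, such that $f_u:\Sigma\to(\mathcal U,g_\tau)$ is minimal.
\end{lem}

\begin{proof}
Let $H(u,\tau)$ be the mean curvature of $f_u$ with respect to $g_\tau$. Near $(0,\tau_0)$ this is a smooth map
$$C_K^{2,1/2}(\Sigma)\times\R^4\to C_K^{0,1/2}(\Sigma),$$
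where the subscript denotes $K$-invariant functions. Its derivative in $u$ at $(0,\tau_0)$ is $L$, which is self-adjoint and Fredholm of index zero. Zeros of $H$ are smooth by elliptic regularity. If $L$ is injective on $K$-invariant functions, the lemma follows from the Implicit Function Theorem.

Otherwise, let $v_0$ span the kernel. Choose a smooth function $\chi=\chi(s)$, compactly supported in the part of $\Gamma$ where $y>0$ and $x>x_0$, with $\int_\Sigma\chi v_0\neq0$. The linear map
$$(u,\lambda)\mapsto\Big(Lu-\lambda\chi,\int_\Sigma uv_0\Big)$$
is injective and of index zero, hence invertible. So, for $(\rho,\tau)$ near $(0,\tau_0)$, the system
\begin{equation}\label{eq LS}
H(u,\tau)=\lambda\chi,\qquad\int_\Sigma uv_0=\rho
\end{equation}
has a unique small solution $u(\rho,\tau)$, $\lambda(\rho,\tau)$, which is smooth in $(\rho,\tau)$. Moreover, $\partial_\rho u(0,\tau_0)$ is a nonzero multiple of $v_0$.

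We compare $\lambda(\cdot,\tau_0)$ with the shooting function. Extend $\chi$ to a neighborhood of $\Gamma$ in $\overline Q$ so that it is constant along the normal segments. Let $m(a,\lambda)$ be defined as in \eqref{eq m}, but for the curve starting at $(a,0,0)$ that solves the forced equation $\theta'=\kappa+\lambda\chi$. This is a smooth function near $(a_0,0)$, and $m(a,0)=m(a)$.

\medskip

\textbf{Claim 1.} $\partial_\lambda m(a_0,0)\neq0$.

Let $v$ be the normal speed, at $\lambda=0$, of the forced curves starting at $a_0$. It is defined along $\Gamma$ until slightly past $x=x_0$, it vanishes near $s=0$, and $Lv=\chi$. Suppose the claim fails. Then the values $(y,\theta)$ of these curves at $x=x_0$ agree, to first order in $\lambda$, with those of a smooth family $\Gamma^{b(\lambda)}$. Near $x=x_0$, the function $v$ is therefore the normal speed of that family, which is a Jacobi field smooth across $x=0$. So $v$ extends to a smooth solution of $Lv=\chi$ on all of $\Sigma$. This contradicts $\int_\Sigma\chi v_0\neq0$.

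\medskip

\textbf{Claim 2.} $\lambda(\rho,\tau_0)\,\lambda(-\rho,\tau_0)<0$ for all small $\rho>0$.

For $\tau=\tau_0$, the system \eqref{eq LS} can also be solved among $O(5)\times O(2)$-invariant functions. By uniqueness, $u(\rho,\tau_0)$ depends only on $s$. The profile curve of its graph is $\Gamma+uN$, and it solves the forced equation with $\lambda=\lambda(\rho,\tau_0)$. It starts orthogonally at $(a(\rho),0)$, where $a(\rho)=a_0+u(\rho,\tau_0)|_{s=0}$. By Lemma \ref{lem kernel}, $a'(0)\neq0$.

For $x\leq x_0$ this curve solves \eqref{eq ODE}, and it meets $x=0$ orthogonally. So it is one of the curves $\Gamma^b$ there, that is, $m(a(\rho),\lambda(\rho,\tau_0))=0$. It follows that
$$m(a(\rho))=-\lambda(\rho,\tau_0)\int_0^1\partial_\lambda m\big(a(\rho),\mu\lambda(\rho,\tau_0)\big)\,d\mu.$$
By Claim 1, the integral is nonzero and of constant sign for small $\rho$. Now Lemma \ref{lem sign} proves the claim.

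\medskip

Fix a small $\rho_0>0$ such that $\|u(\rho,\tau)\|_{C^2}<\delta$ for $|\rho|\leq\rho_0$ and $\tau$ near $\tau_0$. By Claim 2, $\lambda(\rho_0,\tau)$ and $\lambda(-\rho_0,\tau)$ have opposite signs if $\tau$ is close enough to $\tau_0$. Thus $\lambda(\rho,\tau)=0$ for some $|\rho|<\rho_0$, and $u(\rho,\tau)$ is the required function.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{Thm A}]
By Lemma \ref{lem ample} and openness, there is $\delta>0$ such that the fields \eqref{eq Killing} are ample along $f_u$ in $(\mathcal U,g_\tau)$ whenever $\|u\|_{C^2}<\delta$ and $|\tau-\tau_0|<\delta$. Let $\tau$ be close to $\tau_0$, with $t=k/l$, and take $u$ from Lemma \ref{lem persistence}. Then
$$f=\Pi\circ f_u:\Sigma\to(M_{k,l},g_\tau)$$
is a $K_0$-equivariant minimal immersion, and the Killing fields of $G$ are ample along it.

The manifold $M_{k,l}$ is simply connected, being the quotient of a simply connected manifold by a free circle action. The isotropy group of $\Pi(o)$ in $G$ is the direct product of $K_0$ and the central circle $\{(e^{iks}\mathrm{Id},e^{ils}\mathrm{Id})\}$. This circle acts trivially on $M_{k,l}$, and we let it act trivially on $\Sigma$. By Lemma \ref{lem criterion}, the translates of $f$ form an oriented Zoll family parametrized by $M_{k,l}$.

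It remains to check that the metrics in the statement correspond to parameters near $\tau_0$ when $t$ is small. The quotient metric is given by $\tau=(t,1,1,(1+t^2)^{-1})$.

For the Einstein metric, note that $g_\tau$ is a connection metric on the circle bundle $M_{k,l}\to\CP^2\times\CP^1$. Its curvature form is parallel, since $d\eta_i$ is twice the K\"ahler form of $\overline g_i$. By O'Neill's formulas, the Ricci tensor is diagonal, with eigenvalues
$$\frac6{\alpha_1}-\frac{2\alpha_3}{\alpha_1^2},\qquad
\frac4{\alpha_2}-\frac{2t^2\alpha_3}{\alpha_2^2},\qquad
\frac{4\alpha_3}{\alpha_1^2}+\frac{2t^2\alpha_3}{\alpha_2^2}$$
along $\CP^2$, $\CP^1$ and the fiber. At $\tau_0$ all three are equal to $4$, and their Jacobian matrix with respect to $(\alpha_1,\alpha_2,\alpha_3)$ is
$$\begin{pmatrix}-2&0&-2\\0&-4&0\\-8&0&4\end{pmatrix},$$
which is invertible. So for small $t$ there are $\alpha_i(t)$, tending to $1$ as $t\to0$, for which $\mathrm{Ric}=4g_\tau$.
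\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor A}]
Up to homotopy there is a fibration $\S^5\times\S^3\to M_{k,l}\to\CP^\infty$. A generator of $H^3(\S^3)$ transgresses to the Euler class $l^2c^2$, where $c$ generates $H^2(\CP^\infty)$. Hence $H^4(M_{k,l};\Z)=\Z/l^2\Z$. Now apply Theorem \ref{Thm A} to $M_{1,l}$ for all $l>1/\varepsilon$.
\end{proof}

\begin{rem}\label{rem immersed}
The isometry $(z,w)\mapsto(e^{2\pi i/l}z,w)$ of $\mathcal U$ has no fixed points and preserves the fibers of $\Pi$. For large $l$, it moves $f_u(\Sigma)$ to a small normal graph over $f_u(\Sigma)$ which encloses the same volume. The two hypersurfaces must intersect, so $f$ is not an embedding.
\end{rem}

\section{The fundamental group}\label{sec pi1}

Let $\{\Sigma_\sigma\}_{\sigma\in P}$ be any oriented Zoll family in $(M^n,g)$, $n\geq3$. We first recall an observation from \cite{Mar,Lan}. Each $e\in T_\sigma P$ determines a normal speed $\varphi_e$ on $\Sigma_\sigma$. By \eqref{eq jets}, the map $e\mapsto(\varphi_e(p),d(\varphi_e)_p)$ is an isomorphism for every $p$. Hence the map that sends $p$ to the ray of the covector $e\mapsto\varphi_e(p)$ is a local diffeomorphism from $\Sigma_\sigma$ to the sphere of rays of $T_\sigma^*P$. It is then a diffeomorphism. In particular, $\Sigma_\sigma$ is a sphere, and $\varphi_e$ changes sign for every $e\neq0$.

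\begin{proof}[Proof of Theorem \ref{Thm B}]
Fix a member $\Sigma_0$. The set $P_0$ of those $\sigma$ for which $\Sigma_\sigma$ meets $\Sigma_0$ is closed and nonempty. To see that it is open, let $\sigma\in P_0$, and consider sheets of $\Sigma_\sigma$ and $\Sigma_0$ through a common point.

Suppose that the sheets do not coincide near this point. By the strong maximum principle, the first one then has points on both sides of the second, arbitrarily close to the common point. This intersection persists for nearby members.

If the sheets coincide, then $\Sigma_\sigma$ and $\Sigma_0$ have the same image, by unique continuation. In a chart of $P$ centered at $\sigma$, the member with coordinate $e$ is a normal graph over $\Sigma_\sigma$ of a function $\varphi_e+O(|e|^2)$. For small $e\neq0$ this function changes sign, so the member meets $\Sigma_0$.

Since $P$ is connected, $P_0=P$, and any two members intersect. It follows that $P$ is the image of the compact set $SM|_{\Sigma_0}$. So $P$, $SM$ and $M$ are compact.

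As the members are simply connected, their lifts to the universal cover $\widetilde M$ form an oriented Zoll family, parametrized by a covering of $P$. Thus $\widetilde M$ is compact, and $\pi_1(M)$ is finite. An embedded member would have $|\pi_1(M)|$ pairwise disjoint lifts. Since any two members in $\widetilde M$ intersect, $\pi_1(M)$ is trivial in that case.
\end{proof}

\section{Appendix}

We prove here the two standard facts on differential equations that were used in Section \ref{sec product}.

\subsection{Solutions issuing from the boundary}

Solutions of \eqref{eq ODE} satisfy $(W\sin\theta)'=-W_x$ and $(W\cos\theta)'=W_y$. Near $y=0$ put $(r,u,\psi)=(y,x,\theta)$, and near $x=0$ put $(r,u,\psi)=(x,y,\frac\pi2-\theta)$. In both cases, for small $\psi$, the system is equivalent to
\begin{equation}\label{eq singular}
\frac{du}{dr}=-\tan\psi,\qquad\frac d{dr}(W\sin\psi)=-\frac{W_u}{\cos\psi},\qquad W=r^jw(r,u).
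\end{equation}
Here $j=1$ or $j=4$, and $w$ is analytic, positive and even in $r$. The rescaled system in Lemma \ref{lem extremes} has the same form, with $(r,u)=(Y,-X)$ and $W=\sin^4(dX)\sin(2dY)/(2d^5)$. This weight is also analytic in $d$ at $d=0$.

\begin{lem}\label{lem boundary}
Near $r=0$, the system \eqref{eq singular} has a unique solution with $(u,\psi)\to(u_0,0)$ as $r\to0^+$. It is analytic in $r$, in $u_0$, and in any parameter on which $w$ depends analytically. The function $u$ is even, $\psi$ is odd, and
$$\psi_r(0)=-\frac{w_u(0,u_0)}{(j+1)\,w(0,u_0)}.$$
\end{lem}

\begin{proof}
The problem is equivalent to the integral equations
\begin{align*}
u(r)&=u_0-r\int_0^1\tan\psi(\mu r)\,d\mu,\\
\sin\psi(r)&=-\frac r{w(r,u(r))}\int_0^1\mu^j\,\frac{w_u(\mu r,u(\mu r))}{\cos\psi(\mu r)}\,d\mu.
\end{align*}
Because of the factor $r$, for small $r_0$ they define a contraction on the continuous pairs $(u,\psi)$ on $[0,r_0]$ that are uniformly close to $(u_0,0)$. This gives existence and uniqueness. They also define a contraction on such pairs that are holomorphic in $|r|<r_0$ and in the parameters, which gives analyticity. The contraction preserves the stated parities. Differentiating the second equation at $r=0$ gives the last formula.
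\end{proof}

\subsection{An oscillation lemma}

\begin{lem}\label{lem oscillation}
Suppose that $r^2h''+(5+o(1))\,rh'+(5+o(1))\,h=0$ as $r\to0^+$, or as $r\to\infty$. Then $h$ has zeros arbitrarily close to that end.
\end{lem}

\begin{proof}
Otherwise $q=rh'/h$ is defined near that end, and
$$rq'=-q^2-(4+o(1))q-(5+o(1))\leq-c(1+q^2)$$
for some $c>0$, since $q^2+4q+5$ has no real root. Thus the bounded function $\arctan q$ has derivative at most $-c$ with respect to $\log r$ on a half-line, which is impossible.
\end{proof}

\end{document}
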